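\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dist}{\mathrm{dist}}

\title{Rainbow Trees in Hypercubes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crawford, Sankar, Schildkraut, and Spiro showed that if a subgraph of a hypercube has minimum degree $d$, then under any proper edge-coloring it contains all trees with at most $d$ edges as rainbow subgraphs. We give a short proof, which sets one leaf aside and embeds the rest of the tree by a single greedy rule.
\end{abstract}

\section{Introduction}

The \emph{hypercube} $Q_n$ is the graph on $\{0,1\}^n$ whose edges are the pairs at Hamming distance one. An edge-coloring is \emph{proper} if edges that share a vertex have different colors, and a subgraph is \emph{rainbow} if no color occurs on it twice. We write $\delta(G)$ for the minimum degree of a graph $G$ and $e(G)$ for its number of edges.

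The following statement was conjectured by Crawford, King, and Spiro \cite[Conjecture~3]{cks} and proved by Crawford, Sankar, Schildkraut, and Spiro.

\begin{thm}[{\cite[Theorem~1.2]{csss}}]\label{main}
If $G$ is a subgraph of $Q_n$ and $T$ is a tree with $e(T)\le\delta(G)$, then every proper edge-coloring of $G$ contains a rainbow copy of $T$.
\end{thm}

The bound is sharp, since $Q_n$ is $n$-regular and has a proper edge-coloring with $n$ colors.

The proof in \cite{csss}, which is the only earlier one we know of, is an induction on a stronger extension statement. It needs separate results for paths and spiders, a characterization of the trees for which a certain count is nearly tight, and an eight-step embedding algorithm. Here we prove Theorem~\ref{main} from scratch using one counting lemma and one greedy rule, which is the same for all trees.

\subsection{Related Results and Historical Context}

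Theorem~\ref{main} is false for general host graphs: for each $k\ge2$, Maamoun and Meyniel \cite{mm} found a proper edge-coloring of $K_{2^k}$ with no rainbow Hamilton path. For paths in regular hosts, little is lost. Buci\'c, Frederickson, M\"uyesser, Pokrovskiy, and Yepremyan \cite{bfmpy} found rainbow paths of length $(1-o(1))d$ in all properly edge-colored $d$-regular graphs. Bowtell, Montgomery, M\"uyesser, and Pokrovskiy \cite{bmmp} obtained length $n-2$ in $K_n$ for large $n$, as conjectured by Andersen.

Our argument owes several ideas to the two earlier papers on hypercubes. The framework is that of \cite[Lemma~5]{cks}: embed greedily, avoid all used colors and some used coordinates, and deduce injectivity by counting coordinates along paths. That paper applied it to trees with a long pendant path, trees with many leaves, and certain spiders. Condition (i) of our Lemma~\ref{greedy} is modeled on its treatment of paths.

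From \cite{csss} we take the idea of first embedding the upper half of every path down from the root, and then completing the branches one at a time while avoiding coordinates of the unfinished ones. (For even spiders this is already in \cite{cks}.) Our Lemma~\ref{count} is a version of \cite[Proposition~2.9(1)]{csss}. What we add is the device of rooting the tree next to a leaf that is embedded last, together with an explicit order and rule that exploit the resulting slack.

\subsection{Paper Organization}

Section~\ref{sec:prelim} explains the strategy and proves the two lemmas. Section~\ref{sec:main} deduces Theorem~\ref{main}, and Section~\ref{sec:con} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Proof Ideas}

The \emph{coordinate} of an edge of $Q_n$ is the position in which its ends differ. We need only two facts about the hypercube.

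\begin{obs}\label{cube}
The edges at any vertex of $Q_n$ have distinct coordinates, and a closed walk of length $m$ in $Q_n$ uses at most $m/2$ distinct coordinates.
\end{obs}

\begin{proof}
An edge is determined by one end and its coordinate. A closed walk changes each position an even number of times.
\end{proof}

A \emph{homomorphism} $\phi\colon T\to G$ is a map of vertices that sends edges to edges. It is \emph{rainbow} if distinct edges of $T$ are sent to edges of distinct colors. We will build a rainbow homomorphism under which paths of $T$ use too many coordinates to close up.

When we embed an edge, each forbidden color or coordinate rules out at most one choice. Since $\delta(G)\ge e(T)$, we can afford to forbid one coordinate for every edge that will be embedded later. Saving a leaf for the end therefore lets us forbid one extra coordinate throughout the rest of the tree. With this slack, every downward path of length $b\ge2$ can be given at least $b/2+1$ coordinates, whatever the parity of $b$. If the saved leaf is adjacent to the root, the same bound shows that it can be added without any control of its coordinate.

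\subsection{Trees}

Let $S$ be a tree with root $r$. We count each vertex among its own ancestors and descendants, and we call a path \emph{downward} if each step goes from a parent to a child.

Fix a \emph{depth-first order} $\prec$ on $V(S)$: list the root, and then list the subtrees of its children one after another, each in the same recursive manner. Thus a vertex precedes its proper descendants, and if $x\prec y$ are siblings, then all descendants of $x$ precede all descendants of $y$.

\begin{defn}[Heights and mirrors]
The \emph{height} $h(x)$ of a vertex $x$ is the length of a longest downward path starting at $x$. The \emph{mirror} $\mu(x)$ is the ancestor of $x$ at distance $h(x)$ from $x$, or $r$ if there is no such ancestor. In particular, $\mu(x)\preceq x$.
\end{defn}

We will embed $x$ when the depth-first order reaches $\mu(x)$. Once it has dealt with a vertex $z$, the vertices embedded ahead of $z$ and the vertices still unembedded form the respective sets
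\[
A(z):=\{x:\mu(x)\preceq z\prec x\}
\qquad\text{and}\qquad
U(z):=\{x:z\prec\mu(x)\}.
\]

\begin{lem}\label{count}
For every $z\in V(S)$ we have $|A(z)|\le|U(z)|$.
\end{lem}

\begin{proof}
The sets $A(z)$ and $U(z)$ partition $\{x:x\succ z\}$. Given $x\succ z$, choose a longest downward path from $x$, and let $y$ be the vertex $\lceil h(x)/2\rceil$ steps along it. Then $h(y)=\lfloor h(x)/2\rfloor$, so $\mu(y)$ is $x$ or a child of $x$. Hence $y\in U(z)$. Each $y$ arises from at most two vertices $x$, namely $\mu(y)$ and its parent. Therefore $|A(z)|+|U(z)|\le2|U(z)|$.
\end{proof}

\subsection{Hypercubes and Embeddings}

Given a homomorphism from $S$ to $Q_n$ and a vertex $x\ne r$, write $q(x)$ for the coordinate of the image of the edge joining $x$ to its parent.

\begin{lem}\label{greedy}
Let $G$ be a properly edge-colored subgraph of $Q_n$ with $\delta(G)>e(S)$. There is a rainbow homomorphism $\phi\colon S\to G$ such that distinct non-root vertices $x,y$ satisfy $q(x)\ne q(y)$ whenever
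\begin{itemize}
\item[(i)] $y$ is an ancestor of $x$ with $\dist_S(x,y)\le h(x)+2$, or
\item[(ii)] $\mu(x)\prec y\prec x$.
\end{itemize}
\end{lem}

\begin{proof}
Process the vertices in the $\prec$-order of their mirrors, breaking ties by $\prec$. If $p$ is the parent of $x$, then $h(p)\ge h(x)+1$, so $\mu(p)\preceq\mu(x)$ and $p$ is processed before $x$.

Choose $\phi(r)$ arbitrarily. For a vertex $x\ne r$ with parent $p$ and mirror $z$, let $W_x$ consist of $A(z)$, the vertex $z$, and the parent and grandparent of $z$ where these exist. We use the following rule.
\begin{quote}
Choose a neighbor $\phi(x)$ of $\phi(p)$ in $G$ so that the edge $\phi(p)\phi(x)$ has an unused color, and its coordinate differs from $q(y)$ for every previously processed $y\in W_x\setminus\{r\}$.
\end{quote}
Note that $W_x$ contains
\begin{itemize}
\item[(a)] $x$ itself, since $x=z$ or $x\in A(z)$;
\item[(b)] every previously processed $y\succ z$, since such a vertex has $\mu(y)\preceq z$;
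\item[(c)] every proper ancestor of $x$ within distance $h(x)+2$, and in particular $p$. Indeed, those strictly below $z$ are covered by (b), and any other is $z$, its parent, or its grandparent.
\end{itemize}

We check that the rule can be followed. Neither $x$ nor any vertex of $U(z)$ has been processed, so at most $e(S)-|U(z)|-1$ colors have been used. Each excludes at most one edge at $\phi(p)$. Each vertex of $W_x$ also excludes at most one edge. However, $x$ excludes nothing, and $p$ excludes nothing new: either $p=r$, or the edge at $\phi(p)$ with coordinate $q(p)$ is the image of the edge above $p$, whose color is already used. So the coordinates exclude at most $|W_x|-2\le|A(z)|+1$ further edges. By Lemma~\ref{count}, the total number excluded is at most
\[
\bigl(e(S)-|U(z)|-1\bigr)+\bigl(|A(z)|+1\bigr)\le e(S)<\delta(G),
\]
and a valid choice exists.

The resulting homomorphism is rainbow, and (c) gives $q(x)\ne q(y)$ in case (i). In case (ii) we have both $y\succ\mu(x)$ and $x\succ y\succeq\mu(y)$. So by (b), whichever of $x$ and $y$ is processed second avoids the coordinate of the other.
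\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $T$ has an edge. Pick a leaf $\ell$, root $T$ at the neighbor $r$ of $\ell$, and apply Lemma~\ref{greedy} to $S:=T-\ell$. The resulting map $\phi$ uses $e(S)<\delta(G)$ colors, so some edge at $\phi(r)$ has an unused color. Sending $r\ell$ to this edge extends $\phi$ to a rainbow homomorphism $T\to G$. We show that it is injective.

First consider a downward path $v_0v_1\cdots v_b$ in $T$ with $b\ge2$. It lies in $S$, because $\ell$ is a leaf whose parent is the root. For integers $1\le j<i\le(b+3)/2$ we have
\[
i-j\le i-1\le b-i+2\le h(v_i)+2.
\]
Hence, by Lemma~\ref{greedy}(i),
\begin{equation}\label{down}
q(v_1),\ldots,q(v_{\lfloor(b+3)/2\rfloor})\text{ are distinct.}
\end{equation}
In particular, the image of the path uses at least $b/2+1$ coordinates.

Now suppose that $\phi(u)=\phi(v)$ for distinct $u,v\in V(T)$. Let $z$ be their lowest common ancestor, and let $u_0\cdots u_a$ and $v_0\cdots v_b$ be the downward paths from $z=u_0=v_0$ to $u=u_a$ and $v=v_b$. Their images together form a closed walk of length $a+b$. We contradict Observation~\ref{cube} by finding more than $(a+b)/2$ coordinates on this walk.

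A rainbow homomorphism cannot identify two adjacent vertices or two siblings, so $\max(a,b)\ge2$. If $\min(a,b)\le1$, then the longer path alone supplies at least $\max(a,b)/2+1>(a+b)/2$ coordinates.

Otherwise $a,b\ge2$, both paths lie in $S$, and by symmetry we may assume $u_1\prec v_1$. For $1\le i\le b/2$ we have $h(v_i)\ge b-i\ge i$, so $\mu(v_i)$ is an ancestor of $z$. Thus
\[
\mu(v_i)\preceq z\prec u_j\prec v_i\qquad\text{for all }1\le j\le a.
\]
By Lemma~\ref{greedy}(ii), none of $q(v_1),\ldots,q(v_{\lfloor b/2\rfloor})$ occurs among $q(u_1),\ldots,q(u_a)$. By \eqref{down}, the first list has $\lfloor b/2\rfloor$ distinct entries and the second has at least $a/2+1$. The walk therefore uses at least
\[
\Bigl\lfloor\frac b2\Bigr\rfloor+\frac a2+1>\frac{a+b}2
\]
coordinates, which is the desired contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

The proof allows any one neighbor of a leaf of $T$ to be sent to a prescribed vertex of $G$. It bypasses, and does not reprove, the extension statement \cite[Theorem~3.2]{csss}, in which the root is arbitrary.

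The hypercube entered only through Observation~\ref{cube}. The theorem therefore holds for any graph $G$ that has a second proper edge-coloring, playing the role of the coordinates, in which no color occurs exactly once on a cycle. Indeed, an edge traversed exactly once by a closed walk lies on a cycle made of edges of that walk, so every color of the second coloring that occurs on a closed walk occurs at least twice. Davies, Hatzel, and Yepremyan \cite{dhy} showed that graphs with such a coloring can have arbitrarily large chromatic number.

Finally, the main conjecture of \cite{cks} asks for a version of Theorem~\ref{main} with average degree in place of minimum degree. Our greedy rule needs the degree bound at every vertex from which it extends the tree, so it does not address that conjecture.

\end{document}
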